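# Symmetry of mean curvature flows out of cones without entropy or smoothness assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** L. Chen proved that a unit-regular cyclic integral Brakke flow coming out of a reflection-symmetric bigraphical double cone inherits the symmetry, provided that the cone has entropy less than 2 and the flow is smooth for a short time. We remove both provisos, in every dimension, and allow much more general initial data. We also replace cyclicity by a condition that is necessary and sufficient for the flow to be symmetric and smooth off the plane of symmetry. The main tool is a quantitative Hopf lemma, based on hyperbolic distance, which needs no control of multiplicity. As an application we answer a question of Chen on self-expanders with triple junctions.

## 1. Introduction

### Previous results

Mean curvature flow out of a cone need not be unique [ACI], so it is not clear that it inherits the symmetries of the cone. For rotationally symmetric double cones, symmetry was proved by Fong–McGrath [FM] for mean convex self-expanders, by Bernstein–Wang [BW] for weakly stable self-expanders, and by Chen [C1] for smooth flows. For singular flows, the best previous result known to me is the following.

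**Theorem (Chen [C2, Theorem 1.1]).** *Let $\mathcal C\subset\mathbb R^{n+1}$ be a smooth double cone, symmetric across a hyperplane $\Pi$ and graphical on each side of it. Suppose $\mathcal C$ has entropy less than 2. Then every unit-regular cyclic integral Brakke flow coming out of $\mathcal C$ that is smooth for a short time is symmetric across $\Pi$ and smooth away from $\Pi$.*

The proof uses the moving plane method without smoothness of Choi–Haslhofer–Hershkovits–White [CHHW]; see [HHW, BM] for elliptic relatives. The maximum principle of [CHHW] requires density less than 2. Their Hopf lemma requires "tame" tangent flows, which in particular have multiplicity one. In [C2, §7] the entropy bound is conjectured to be redundant for rotationally symmetric double cones, and is described as essential for the theorem above.

For symmetric double graphs, Maurer [M] constructed one weak solution that stays symmetric and is smooth off $\Pi$. This does not constrain the other solutions.

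### New results

Write $x=(x',h)\in\mathbb R^n\times\mathbb R$, $e=e_{n+1}$ and $\Pi=\{h=0\}$. Let $\sigma_s$ be the reflection across $\{h=s\}$. We call $M_0\subset\mathbb R^{n+1}$ **admissible** if the following hold.

* **(H1)** $M_0=\partial\Omega_0$, where $\Omega_0=\{|h|<u(x')\}$ and $u:\mathbb R^n\to[0,\infty)$ is continuous, and smooth on $\{u>0\}$.
* **(H2)** $\mathcal H^n(M_0\cap B_r(p))\le Cr^n$ for all $p,r$. Moreover, if $p_i\in M_0$ and $|p_i|\to\infty$, then a subsequence of $M_0-p_i$ converges locally smoothly, with multiplicity one, to a hyperplane.

Thus $M_0$ may be compact or asymptotically conical, and may have arbitrary singularities in a bounded part of $\Pi$.

A Brakke flow $(\mu_t)_{t\ge0}$ *comes out of* $M_0$ if $\mu_t\to\mu_0=\mathcal H^n\llcorner M_0$ as $t\to0$. A *triple junction point* is a spacetime point at which some tangent flow is, for negative times, the static union of three multiplicity-one half-hyperplanes meeting at $120^\circ$.

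**Theorem A.** *Let $(\mu_t)$ be a unit-regular integral Brakke flow coming out of an admissible set $M_0$. The following are equivalent.*

*(a) There is no triple junction point outside $\Pi$.*

*(b) Every $\mu_t$ is symmetric across $\Pi$. The flow is smooth with multiplicity one outside $\Pi$, and for each time slice $M_t$ of its support, $M_t\cap\{h>0\}$ is the graph of a smooth function over an open subset of $\Pi\setminus M_t$.*

*In particular, (b) holds for every cyclic such flow.*

Let $\mathcal C$ be a smooth symmetric cone such that $\mathcal C\cap\{h>0\}$ is a locally Lipschitz graph and no open piece of $\mathcal C$ lies in $\Pi$. Then $\mathcal C$ is admissible, however many components its link has. Indeed $e\notin\mathcal C$, so the graph function is locally bounded, and its extension by zero is continuous because $\mathcal C$ is closed.

This covers all the cones in Chen's theorem ($n\ge2$). If an open piece of a symmetric double cone lay in $\Pi$, one component of its link would be the equator. The other would be connected, symmetric and disjoint from the equator, which is impossible.

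**Corollary B.** *Let $M_0=\partial\{(y,z)\in\mathbb R^k\times\mathbb R^{n+1-k}:|y|<f(z)\}$ satisfy (H2), where $f\ge0$ is continuous, and smooth where positive. Every unit-regular cyclic integral Brakke flow coming out of $M_0$ is $O(k)$-invariant and smooth outside $\{y=0\}$. In particular:*

1. *Every such flow out of a rotationally symmetric double cone is rotationally symmetric and smooth off the axis.*
2. *Every such flow out of $\{|y|=m|z|\}\subset\mathbb R^p\times\mathbb R^q$, $m>0$, is $O(p)\times O(q)$-invariant and smooth off the origin.*

This removes the entropy and short-time smoothness hypotheses from [C2, Corollaries 1.2 and 1.4]. It confirms the conjectured redundancy of the entropy hypothesis without estimating the entropy of these cones.

The next theorem answers the specific question posed in [C2, Question 7.3]. Here a triple junction means three smooth hypersurfaces meeting at $120^\circ$ along a common smooth boundary.

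**Theorem C.** *Let $n\ge2$, and let $\Sigma$ be a multiplicity-one self-expander asymptotic to $\mathcal C_m=\{x_1^2=m^2(x_2^2+\dots+x_{n+1}^2)\}$. Suppose $\Sigma$ is smooth except along triple junctions contained in $\{x_1=0\}$. Then $\Sigma$ is rotationally symmetric about the $x_1$-axis.*

The hypotheses we remove are real restrictions. The cones $|h|=\varepsilon|x'|(2+\sin j\theta)$ in $\mathbb R^3$ have entropy tending to infinity with $j$, and the static Simons cone is singular at every time.

The remaining hypotheses are needed. Deleting one of the two graphical sheets flowing out of $\mathcal C_m$ at time 1 destroys the reflection symmetry, so unit-regularity cannot be dropped. The expanders of [C2, Theorem 6.3] show that (a) can fail.

### Method

We choose an extremal point $X_0$ at which the moving plane method breaks down. We show that the flow above the critical plane and the reflection of the flow below it stay a definite *hyperbolic* distance apart (§4). This estimate is scale invariant, so it passes to tangent flows of any multiplicity. It forces the tangent flow at $X_0$ to be a nonvertical plane, a triple junction, or a multiple of the critical plane (§5). The last case is excluded by linearizing the sum of the heights of the sheets (§6).

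The monotonicity of hyperbolic distance is a borderline case of Ilmanen's localized avoidance principle [CCMS, Appendix C]; see also [NZ]. We prove directly the sharper form we need. Section 5 is inspired by the half-space theorems of Brendle [Br] and [CHHW]. Section 6 uses ideas of Brakke [Bk], Kasai–Tonegawa [KT] and Allard [Al]. Section 8 uses the corner argument of Serrin [Se] and Wente [We].

## 2. Conventions and standard facts

Let $\mathcal M$ be the closed spacetime support of the flow and $M_t$ its time slices. A point of $\mathcal M$ is *regular* if the flow is a smooth embedded multiplicity-one flow near it, up to the initial time if $t=0$. Unit-regularity means that points of Gaussian density 1 are regular.

On a smooth flow, $\partial_t$ is the normal time derivative and $\nabla,\Delta$ are intrinsic. We write $A$ for the vector-valued second fundamental form and $H$ for the mean curvature vector. We use the following facts about integral Brakke flows with bounded area ratios.

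**(F1) Barriers** [I1, §10], [HW]. The set $\mathcal M$ avoids shrinking spheres. Suppose $\varphi$ is smooth on spacetime and its restriction to $\mathcal M\cap\{t\le t_0\}$ has a local minimum at $(y,t_0)$, where $t_0$ is not the initial time. If $D\varphi\ne0$ there, then $\partial_t\varphi-\operatorname{tr}_SD^2\varphi\le0$ at that point, with $S=(D\varphi)^\perp$.

**(F2) Monotonicity** [I1, I2]. Area ratio bounds persist, and the Gaussian density is at least 1 on $\mathcal M\cap\{t>0\}$. Hence each point of $M_{t_0}$ is a limit of points of $M_t$ as $t\uparrow t_0$, and supports converge locally when flows converge. Tangent flows exist. For $t<0$ they have the form $\sqrt{-t}\,V$, where $V\neq0$ is an integral varifold with $H=-x^\perp/2$.

If $f\ge0$ is $C^2$ with compact support in space and $(\partial_t-\operatorname{tr}_SD^2)f\le0$ on $\mathcal M$ for every hyperplane $S$, then $f(X)\le\int f\rho_X\,d\mu_t$ for $X\in\mathcal M$ and earlier times $t$. Here $\rho_X$ is the backward heat kernel.

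**(F3) Pseudolocality and initial regularity** [W1, SW], [INS, Theorem 1.5], [EH]. Suppose unit-regular flows with uniform area ratio bounds come out of sets that converge locally smoothly, with multiplicity one, to a hyperplane. Then the flows converge to the static hyperplane, smoothly on compact subsets of $\mathbb R^{n+1}\times[0,\infty)$. In particular, by scaling, smooth points of $M_0$ are regular points at $t=0$.

**(F4)** Cyclic flows have no triple junction points [W2].

In §§3–7, $(\mu_t)$ is a unit-regular integral Brakke flow coming out of an admissible $M_0$. By (F1), $M_t$ lies within distance $\sqrt{2nt}$ of $M_0$. So $\mathcal M\cap\{|x'|\le R,\ t\le T\}$ is compact for all $R,T$.

## 3. The bad set

"Vertical" means parallel to $e$. A *vertical chord* is a pair of distinct points of some $M_t$ on one vertical line. The **bad set** $\mathcal B$ is the subset of spacetime consisting of

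* the midpoints of vertical chords,
* the singular points of $\mathcal M$, and
* the regular points whose tangent plane contains $e$.

The set $\mathcal B$ is closed, because vertical chords cannot shrink to a regular point with nonvertical tangent plane. By (H1) and (F3), its time-zero slice lies in $\Pi$. Our aim is to show that (a) implies $h=0$ on $\mathcal B$.

**Lemma 1.** *Let $Z$ be a relatively closed subset of $\mathcal M\cap\{h>s,\ t\le\tau\}$. Suppose every point of $Z$ is regular, has $t>0$, and has a backward parabolic neighbourhood in $\mathcal M$ contained in $Z$. Then $Z=\emptyset$.*

*Proof.* Otherwise, for small $\varepsilon>0$, the function $\varphi=h-s-\varepsilon(|x|^2+(2n+1)t)$ attains a positive maximum on $Z$. This contradicts $(\partial_t-\Delta)\varphi=-\varepsilon$. ∎

**Lemma 2.** *For each $T$, the following holds for all large $R$. If $(p,\tau)\in\mathcal B$ with $|p'|>R$, $h(p)=s>0$ and $\tau\le T$, then there is $(q,t)\in\mathcal B$ with $|q'|=R$, $h(q)\ge s$ and $t<\tau$.*

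*Proof.* By (H2) and (F3), outside a large vertical cylinder the flow is smooth for $0\le t\le T$. It is a normal graph over $M_0$ of a function that tends to zero at infinity with its derivatives.

On $\{|x'|\ge R\}$, let $d(\cdot,t)$ be the signed distance to $M_t$, truncated at $\pm1$ and positive on the side corresponding to $\Omega_0$. For large $R$, the function $d$ is smooth where $|d|<1$. Also $|d(x,t)-d(x,0)|\le\eta(x')\le\frac14$, where $\eta\to0$ at infinity.

Suppose there is no such $(q,t)$. Note that $\tau>0$. Define
$$f(x,t)=d(\sigma_sx,t)\quad\text{on}\quad W=\mathcal M\cap\{|x'|\ge R,\ h\ge s,\ t\le\tau\}.$$
By (H1), $d(\cdot,0)$ is even in $h$ and nonincreasing in $|h|$. Hence
$$f\ge d(\sigma_sx,0)-\eta\ge d(x,0)-\eta\ge-2\eta.$$

Clearly $f=0$ where $h=s$, and $f>0$ where $h>s$ and $t=0$. Now let $h(x)>s$, $|x'|=R$ and $t<\tau$. By our supposition, the vertical line through $x$ crosses $M_t$ transversally at $x$ and contains no other point of $M_t$ of height at least $2s-h(x)$. Since $d<0$ high up on this line, $f(x,t)>0$.

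Where $|f|<1$, the standard formula for the signed distance gives
$$(\partial_t-\Delta)f=f\sum_i\frac{\lambda_i^2}{1-\lambda_if}+D^2d(\nu,\nu).$$
Here $\lambda_i$ are the principal curvatures of $M_t$ at the point nearest to $\sigma_sx$, and $\nu$ is the normal of $\sigma_sM_t$. Since $D^2d(Dd,\cdot)=0$, the last term is $O(|\nabla f|^2)$. So $f$ satisfies a linear parabolic equation with bounded coefficients there.

For large $C$, the function $e^{-Ct}f$ therefore has no negative interior minimum, and so $f\ge0$. Suppose $f$ vanishes at a point with $h>s$ and $|x'|>R$. By the strong maximum principle, it vanishes on a backward neighbourhood of every such point. Its zero set in $\{h>s,\ t\le\tau'\}$, for some $\tau'<\tau$, then contradicts Lemma 1.

Thus $f>0$ at all such points, and $(p,\tau)$ is not the midpoint of a vertical chord. It is therefore a regular point with vertical tangent plane. At that point $|\nabla h|=1$ and $f=|\nabla f|=0$, contradicting the classical Hopf lemma. ∎

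**The extremal point.** Suppose $\mathcal B$ contains a point with $h>0$ and $t\le T$. Fix $\delta>0$ so small that $h-\delta t>0$ there, and fix $R$ as in Lemma 2. By that lemma, $h-\delta t$ attains its maximum over $\mathcal B\cap\{t\le T\}$, and only at points with $|x'|\le R$.

Let $X_0=(x_0,t_0)$ be a maximum point and $s_0=h(x_0)$. Then $s_0>0$, $t_0>0$, and
$$h\le s_0-\delta(t_0-t)\ \text{ on }\mathcal B\cap\{t\le t_0\},\quad\text{strictly where }|x'|>R.\tag{1}$$
In §§4–6 we prove that $X_0$ is a triple junction point.

## 4. A quantitative Hopf lemma

For $x,y\in\{h>0\}$ put
$$\kappa(x,y)=\frac{|x-y|^2}{2h(x)h(y)}=\cosh d_{\rm hyp}(x,y)-1 .$$

**Lemma 3.** *Let $\mathcal N$ be a smooth mean curvature flow and $\mathcal K$ the support of an integral Brakke flow. Let $x\in N_\tau$ and $y\in K_\tau$ lie in $\{h>0\}$, where $\tau$ is not the initial time. Let $\psi>0$ be a smooth function on $\mathcal N$ near $(x,\tau)$. Suppose*
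$$\kappa(p,q)\ge\psi(p,t)$$
*for $p\in N_t$, $q\in K_t$, $t\le\tau$ and $(p,q,t)$ near $(x,y,\tau)$, with equality at $(x,y,\tau)$. Then at $(x,\tau)$,*
$$(\partial_t-\Delta)\psi-\frac2h\nabla h\cdot\nabla\psi\ge-\frac{4|\nabla\psi|^2}{\psi}.\tag{2}$$
*If $\psi$ is constant, then $A(x,\tau)=0$.*

*Proof.* Put $a=h(x)$, $b=h(y)$ and $g=h\psi$. The function $\frac12|p-q|^2-g(p,t)h(q)$ has a local minimum $0$ at $(x,y,\tau)$. Hence
$$|x-y|^2=2ab\psi,\qquad (x-y)^\top=b\nabla g,\tag{3}$$
where $\top$ denotes projection onto $T=T_xN_\tau$. Define
$$\zeta=y-x-a\psi e,\qquad \xi=y-x+b\psi e,\qquad Jv=v+\frac{v\cdot e}{b}(x-y).$$
From (3),
$$|\zeta|^2=a^2\psi(\psi+2),\qquad|\xi|^2=b^2\psi(\psi+2),\qquad \xi^\top=-ab\nabla\psi.\tag{4}$$
For $v\in S:=\zeta^\perp$ we have $v\cdot(x-y)=-a\psi\,v\cdot e$. Together with (3), this gives $|Jv|=|v|$ and $Jv\cdot\xi=0$. So $J$ maps $S$ isometrically onto $\xi^\perp$.

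Let $v_i$ be an orthonormal basis of $S$, and let $w_i\in T$ be arbitrary. Choose a linear map $L:\mathbb R^{n+1}\to T$ with $Lv_i=w_i$. Let $p(q,t)\in N_t$ be the normal trajectory through the point $\exp_xL(q-y)\in N_\tau$, and set
$$\varphi(q,t)=\tfrac12|p(q,t)-q|^2-g(p(q,t),t)\,h(q).$$
Let $G=b\nabla^2g-(x-y)\cdot A$, a symmetric form on $T$. Using (3), we find at $(y,\tau)$ that $D\varphi=\zeta$ and
$$\partial_t\varphi=(x-y)\cdot H-b\,\partial_tg=-b(\partial_t-\Delta)g-\operatorname{tr}G,$$
$$D^2\varphi(v_i,v_i)=|w_i-v_i|^2-2(\nabla g\cdot w_i)(v_i\cdot e)-G(w_i,w_i)=|w_i-Jv_i|^2-G(w_i,w_i).$$
By (F1),
$$b(\partial_t-\Delta)g\ \ge\ \sum_iG(w_i,w_i)-\operatorname{tr}G-\sum_i|w_i-Jv_i|^2.\tag{5}$$

Let $\vartheta\in[0,\pi/2]$ be the angle between $\xi^\perp$ and $T$. Take $w_i$ to be the image of $Jv_i$ under the rotation through $\vartheta$ that carries $\xi^\perp$ to $T$. By (4), the right side of (5) is
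$$-2(1-\cos\vartheta)\ge-2\sin^2\vartheta=-\frac{2a^2|\nabla\psi|^2}{\psi(\psi+2)}.$$
Since $(\partial_t-\Delta)h=0$, the left side of (5) is $ab$ times the left side of (2). Also $(a-b)^2\le2ab\psi$, so $a/b\le2(\psi+2)$. This proves (2).

If $\psi$ is constant, then $\xi^\perp=T$, $(\partial_t-\Delta)g=0$ and $G=\xi\cdot A$. Take $w_i=(I+\varepsilon G)Jv_i$ in (5). This gives $0\ge2\varepsilon|G|^2+O(\varepsilon^2)$, so $A=0$. ∎

**Proposition 4.** *Assume (1). There is $c>0$ such that*
$$|x-\sigma_sy|^2\ge c\,(h(x)-s)(s-h(y))\tag{6}$$
*whenever $s\ge s_0$, $t\le t_0$, $x,y\in M_t$, $|x'|<R+1$ and $h(x)>s>h(y)$.*

*Proof.* First consider *boundary configurations*: those with $|x'|=R+1$, or with $t=0$ and $|x'|\le R+1$. Suppose no $c$ works for them. Then there is a sequence with
$$|x_i-\sigma_{s_i}y_i|^2=o(a_ib_i),\qquad a_i=h(x_i)-s_i,\quad b_i=s_i-h(y_i).$$
It follows that $a_i/b_i\to1$ and $|x_i'-y_i'|=o(a_i)$. By compactness, we may assume that $x_i,y_i,s_i,t_i$ converge.

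If $\lim a_i>0$, the limit is a vertical chord. If $\lim a_i=0$, the chords shrink to a point and their directions tend to $e$, so that point is singular or has a vertical tangent plane. In both cases we get a point of $\mathcal B$ of height at least $s_0$, with $t=0$ or $|x'|=R+1$. This contradicts (1). Fix $c$ for which (6) holds for boundary configurations.

Now fix $s\ge s_0$, $\tau<t_0$ and $\varepsilon,\gamma>0$. Let $\kappa_\varepsilon$ be the function $\kappa$ of the half-space $\{h>s+\varepsilon\}$. We minimize $\kappa_\varepsilon(x,z)+\gamma t$ over $t\le\tau$ and points $x\in M_t$, $z\in\sigma_sM_t$ of this half-space with $|x'|\le R+1$. We may assume such points exist.

By (1), $M_t$ and $\sigma_sM_t$ are disjoint in the closed half-space $\{h\ge s+\varepsilon\}$. If $\kappa_\varepsilon(x,z)$ is bounded and one of the points approaches the boundary plane, then $|x-z|\to0$. So by compactness the minimum $m$ is attained, at points $x\ne z$.

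By (1), the flow is smooth near $(x,t)$. If $t>0$ and $|x'|<R+1$, then Lemma 3 with $\psi=m-\gamma t$ gives $-\gamma\ge0$, which is false. So the minimum occurs at a boundary configuration, and $m\ge c/2$ because $\kappa_\varepsilon\ge\kappa_0$.

Letting $\gamma,\varepsilon\to0$ proves (6) for $t<t_0$. The case $t=t_0$ follows from (F2). ∎

By (6), $X_0$ is not the midpoint of a vertical chord, so $X_0\in\mathcal M$.

**In §§5–6 we translate $X_0$ to the origin of spacetime**, and write $\Pi_0$ for the horizontal hyperplane through it. Near the origin, for $t\le0$, we have:

* **(P1)** $h\le-\delta|t|$ on $\mathcal B$.
* **(P2)** Inequality (6) holds for all $s\ge0$.

Property (P2) is scale invariant. By (F2), it holds on the whole support of every tangent flow at negative times.

## 5. Tangent flows at the extremal point

**Proposition 5.** *Let $\sqrt{-t}\,V$ be a tangent flow at $X_0$. Then $V$ is a nonvertical hyperplane of multiplicity one, a triple junction, or $Q\,\Pi_0$ for an integer $Q\ge2$.*

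*Proof.* Let $\mu$ be the weight of $V$ and $\omega=e^{-|x|^2/4}$. In this proof $\nabla$ is the tangential gradient. For a linear function $\ell$ and $\zeta\in C^1_c$, testing the shrinker equation with $\zeta\omega D\ell$ gives
$$\int\nabla\zeta\cdot\nabla\ell\;\omega\,d\mu=\frac12\int\zeta\ell\,\omega\,d\mu.\tag{7}$$

We use twice the following **Liouville property**, for $\mu$ and for a restriction of $\mu$. Let $w$ be locally Lipschitz and bounded on the support of the measure in $\{\ell>0\}$. Suppose
$$\int\nabla\zeta\cdot\nabla w\;\ell^2\omega\,d\mu\le0$$
for all Lipschitz $\zeta\ge0$ with compact support in $\{\ell>0\}$. Then $\nabla w=0$ a.e. there.

To see this, add a constant so that $w\ge0$ and take $\zeta=\eta^2w$. This gives
$$\int\eta^2|\nabla w|^2\ell^2\omega\,d\mu\le4\sup w^2\int|\nabla\eta|^2\ell^2\omega\,d\mu.$$
Let $\eta$ cut off at $\ell\approx\varepsilon$ and at $|x|\approx1/\varepsilon$. Then $\ell|\nabla\eta|$ is bounded and tends to zero pointwise as $\varepsilon\to0$. So the right side tends to zero.

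Letting $\zeta\to1$ in (7) gives $\int h\,\omega\,d\mu=0$. If $\operatorname{spt}V\subset\Pi_0$, then $H=0$ and $V$ is an integer multiple of $\Pi_0$ by the constancy theorem. We may therefore assume that both
$$N=\operatorname{spt}V\cap\{h>0\},\qquad K=\sigma_0(\operatorname{spt}V)\cap\{h>0\}$$
are nonempty.

*Step 1: $N$ is a smooth graph of multiplicity one.* Apply (P2) to two points of $M_t\cap\{h>0\}$, with $s$ their mean height. This gives $|x'-y'|^2\ge\frac c4(h(x)-h(y))^2$. So $M_t\cap\{h>0\}$ is a uniformly Lipschitz graph near the origin. By (P1), it is smooth with multiplicity one.

Extend the graph function by zero. The extension is continuous in spacetime, since $\mathcal M$ is closed, and it is uniformly Lipschitz in space. Comparison with spheres above and below the graph makes it uniformly $\frac12$-Hölder in time.

These bounds are scale invariant. Hence the rescaled graph functions subconverge locally uniformly. By the interior estimates of [EH], they converge smoothly wherever the limit is positive. This proves Step 1.

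*Step 2: $N$ is flat.* For $x\in N$ let $k(x)=\min_{y\in K}\kappa(x,y)$. The minimum exists because $\kappa(x,\cdot)$ is proper on the half-space. By (P2), $k\ge c/2$.

Suppose a smooth function $\psi$ touches $k$ from below. Apply Lemma 3 at $t=-1$ to the flow $\sqrt{-t}\,N$, the reflected tangent flow, and the function $\psi(x/\sqrt{-t})$. The normal time derivative of this function is $\frac12x\cdot\nabla\psi$. Thus at the touching point
$$\mathcal L\psi\le\frac{4|\nabla\psi|^2}{\psi},\qquad\text{where }\mathcal L=\frac1{h^2\omega}\operatorname{div}_N(h^2\omega\nabla\,\cdot\,).$$
This says that the bounded function $w=k^{-3}$ satisfies $\mathcal Lw\ge0$ in the viscosity sense.

Locally, $w$ is the maximum of a compact family of smooth functions, so it is semiconvex. Therefore $\mathcal Lw\ge0$ holds almost everywhere and as distributions. By the Liouville property with $\ell=h$, the function $k$ is locally constant. The last assertion of Lemma 3 now gives $A=0$ on $N$.

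So each component of $N$ is a nonvertical half-hyperplane whose boundary lies in $\Pi_0$ and contains $0$. The components have disjoint projections to $\Pi_0$. Hence there are at most two, and they have a common boundary $\Lambda\cong\mathbb R^{n-1}$.

Use cylindrical coordinates $(r,\theta,z)$ around $\Lambda$, with $h=r\sin\theta$. We may assume one of the following:

* **(I)** $N=\{\theta=\alpha\}$, with $0<\alpha<\frac\pi2$.
* **(II)** $N=\{\theta=\alpha\}\cup\{\theta=\beta\}$, with $0<\alpha<\frac\pi2<\beta<\pi$.

*Step 3: the rest of $V$ is flat.* By (P2), no vertical chord of $\operatorname{spt}V$ has its midpoint in $\{h\ge0\}$. So, away from $\Lambda$, the varifold $V'=V\llcorner\{h\le0\}$ is supported in
$$\{-\pi\le\theta<-\alpha\}\ \text{ in case (I)},\qquad\{-\beta<\theta<-\alpha\}\ \text{ in case (II)}.\tag{8}$$
Both wedges have opening less than $\pi$. Let $\ell,\tilde\ell$ be orthonormal linear coordinates on $\Lambda^\perp$, with $\ell$ increasing along the bisector of the wedge. Then $w=\tilde\ell/\ell$ is bounded on the wedge.

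The varifold $V'$ satisfies (7) for test functions supported away from $\Lambda$. Apply (7) to the pairs $(\zeta\ell,\tilde\ell)$ and $(\zeta\tilde\ell,\ell)$ and subtract. With $\mu'$ the weight of $V'$, this gives
$$\int\nabla\zeta\cdot\nabla w\;\ell^2\omega\,d\mu'=0.$$
By the Liouville property, the tangent plane of $V'$ is almost everywhere spanned by $\partial_r$ and the $\partial_{z_j}$. In particular $H=-x^\perp/2=0$.

Testing stationarity with $\zeta\partial_r$ and $\zeta\partial_{z_j}$ shows that $\mu'=\mathfrak m(d\theta)\,dr\,dz$ for a finite measure $\mathfrak m$. The $n$-dimensional density of $\mu'$ at angle $\theta$ is $\mathfrak m(\{\theta\})$. By integrality, $\mathfrak m$ is a finite sum of unit masses at angles $\theta_1,\dots,\theta_j$, possibly repeated.

*Step 4: balancing.* Now $V$ is a stationary union of half-hyperplanes with boundary $\Lambda$, so their unit conormals sum to zero. We take components along the bisector of the wedge (8).

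In case (I), each conormal of $V'$ contributes at least $\sin(\alpha/2)$, and the conormal of $N$ contributes $-\sin(3\alpha/2)$. Thus
$$j\sin\tfrac\alpha2\le\sin\tfrac{3\alpha}2<3\sin\tfrac\alpha2,$$
and $j\le2$.

In case (II), put $\gamma=(\beta-\alpha)/2<\pi/2$. Each conormal of $V'$ contributes strictly more than $\cos\gamma$, while the sum of the two conormals of $N$ has length $2\cos\gamma$. So $j=1$.

In either case there are two or three unit conormals in total, and they sum to zero. Hence $V$ is a nonvertical multiplicity-one hyperplane or a triple junction. ∎

## 6. Excluding a multiple horizontal plane

**Proposition 6.** *No tangent flow at $X_0$ is $Q\,\Pi_0$ with $Q\ge2$.*

*Proof.* Suppose one is. All tangent flows have the same Gaussian density, so by Proposition 5 all of them are $Q\,\Pi_0$. Put $P_r=\overline B_r\times[-r^2,0]$ and $E(r)=\sup_{\mathcal M\cap P_r}|h|$. By (F2), $E(r)=o(r)$.

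*Step 1: choice of scales.* Let $g_j=4^jE(4^{-j})+4^{-j}$. Then $g_j\to0$ and $g_j\ge4^{-j}$. Call $j$ a *record* if $g_j\ge g_m$ for all $m\ge j$. There are infinitely many records.

Infinitely many records satisfy $g_{j-1}\le16g_j$. Otherwise the predecessor of every large record would be a record. Then every large $j$ would be a record with $g_{j-1}>16g_j$, contradicting $g_j\ge4^{-j}$.

Choose such records $j_i\to\infty$, and put $r_i=4^{-j_i}$ and $\varepsilon_i=g_{j_i}$. Let $\mu^i_t$ be the flow dilated parabolically by $1/r_i$, with support $\mathcal M^i$. Then $\mu^i_t\to Q\,\mathcal H^n\llcorner\Pi_0$ for $t<0$, and
$$\sup_{\mathcal M^i\cap P_4}|h|\le64\varepsilon_i,\qquad \sup_{\mathcal M^i\cap P_{4^{-m}}}|h|\le4^{-m}\varepsilon_i\quad(m\ge0),\tag{9}$$
$$\sup_{\mathcal M^i\cap P_1}|h|+r_i=\varepsilon_i.\tag{10}$$
By (P1), $h\le-\delta r_i|t|$ on the rescaled bad set.

We work in $\{|x'|<3,\ |h|<1\}\times(-9,0)$. Let $\nu=(\nu',\nu\cdot e)$ be a unit normal to the approximate tangent plane $S$. Brakke's inequality gives $\iint|H|^2\,d\mu^i_t\,dt\le C$ on compact sets. Testing the first variation with a cutoff times $he$, and using (9), gives $\iint|\nu'|^2\,d\mu^i_t\,dt\le C\varepsilon_i$. Hence
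$$\iint\big(|\nu'|^2+|H||\nu'|\big)\,d\mu^i_t\,dt\to0.\tag{11}$$
Recall also that $H$ is parallel to $\nu$ almost everywhere [Bk].

After passing to a subsequence, the projections of the measures $(h/\varepsilon_i)\,d\mu^i_t\,dt$ to $B^n_3\times(-9,0)$ converge weakly to $v\,dx'dt$. By (9), $v$ is bounded and
$$|v|\le4^{-m}Q\quad\text{on }B^n_{4^{-m}}\times(-16^{-m},0).\tag{12}$$

*Step 2: $v$ is a subsolution of the heat equation.* Let $0\le\phi\in C^\infty_c(B_3^n\times(-9,0))$, regarded as independent of $h$. The first variation formula, applied to $\phi e$ and to $hD\phi$, gives
$$\int\phi\,H\cdot e\,d\mu^i_t=\int\big(h\,H\cdot D\phi+h\operatorname{tr}_SD^2\phi\big)\,d\mu^i_t.$$
The function $\phi\,(h/\varepsilon_i+65)$ is nonnegative near the support of the flow. Using it in Brakke's inequality, we obtain
$$0\le\iint\Big[\frac h{\varepsilon_i}\big(\partial_t\phi+\operatorname{tr}_SD^2\phi\big)+\Big(\frac{2h}{\varepsilon_i}+65\Big)H\cdot D\phi+65\,\partial_t\phi\Big]d\mu^i_t\,dt.$$
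Here $|H\cdot D\phi|\le C|H||\nu'|$ and $|\operatorname{tr}_SD^2\phi-\Delta_{x'}\phi|\le C|\nu'|^2$. The integral of the last term tends to zero because the limit flow is static. By (11), $\iint v(\partial_t\phi+\Delta_{x'}\phi)\ge0$.

*Step 3: most vertical lines meet $Q$ sheets.* This is the argument of Allard's strong constancy lemma [Al]. Let $q_i(x',t)$ be the number of points of the integral varifold $\mu_t^i$ over $x'$, counted with multiplicity. By the area formula, $q_i\,dx'$ is the projection of $|\nu\cdot e|\,\mu^i_t$.

Pass to a subsequence along which the spatial integral in (11) tends to zero for a.e. $t$, and fix such a $t$. Then $q_i\to Q$ as distributions. For horizontal vector fields $Y(x')$ with compact support in $B_3^n$,
$$\int q_i\operatorname{div}Y\,dx'=\int\big[(|\nu\cdot e|-1)\operatorname{div}Y+\nu'\cdot(DY)\nu'-H\cdot Y\big]\,d\mu^i_t.$$
So $Dq_i=\operatorname{div}F_i+G_i$, for measures $F_i,G_i$ whose total masses tend to zero.

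Mollify at scales so small that $q_i$ changes by $o(1)$ in $L^1$. On any smaller ball, $q_i$ is then the sum of a harmonic function and the Newtonian potential
$$\Delta^{-1}(\operatorname{div}\operatorname{div}F_i+\operatorname{div}G_i).$$
The potential tends to zero as a distribution. It also tends to zero locally in measure, by the Calderón–Zygmund weak $(1,1)$ estimate for the first term and Young's inequality for the second. The harmonic parts therefore tend to $Q$ as distributions, hence locally uniformly. So $q_i(\cdot,t)\to Q$ in measure.

*Step 4: $v$ controls the height.* Consider a vertical line with $q_i\ge2$. List its heights with multiplicity as $h_1\ge h_2\ge\cdots$. The point of height $(h_1+h_2)/2$ is bad: it is either the midpoint of a vertical chord or a point of multiplicity at least two. Hence $h_2\le0$ and
$$\sum_j h_j\le h_1+h_2\le-2\delta r_i|t|.$$
If $h_1>0$, then $|h_2|\ge h_1$, and (P2) with $s=0$ gives $(h_1+h_2)^2\ge c\,h_1^2$. So in all cases $\sqrt c\,(h_1)_+\le-\sum_jh_j$. Since $\sum_j|h_j|=2(h_1)_+-\sum_jh_j$, we obtain
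$$r_i|t|+\sum_j|h_j|\le-C\sum_jh_j,\qquad C=C(c,\delta).$$

Multiply by $\phi/\varepsilon_i$ and integrate. The lines with $q_i\le1$ contribute $o(1)$ to either side, by (9), (10) and Step 3. By (11), the Jacobian $|\nu\cdot e|$ may be replaced by 1. Thus for every $\phi\geq 0$ as in Step 2,
$$\limsup_{i\to\infty}\Big[\frac{r_i}{\varepsilon_i}\iint\phi\,|t|\,dx'dt+\iint\phi\,\frac{|h|}{\varepsilon_i}\,d\mu^i_t\,dt\Big]\le-C\iint\phi\,v\,dx'dt.\tag{13}$$

In particular, $-v$ is a nonnegative supersolution of the heat equation. If it were not zero, the strong maximum principle would bound it below by a positive constant on $B_1^n\times(-\eta,0)$ for some $\eta>0$. That contradicts (12). So $v=0$, and (13) gives
$$\frac{r_i}{\varepsilon_i}\to0,\qquad\int_{-2}^{-\eta}\!\!\int_{B_2}\frac{|h|}{\varepsilon_i}\,d\mu^i_t\,dt\to0\quad\text{for every }\eta\in(0,\tfrac12).\tag{14}$$

*Step 5: contradiction.* Let $(p,\tau)\in\mathcal M^i\cap P_1$. On $B_1(p)\times[\tau-2\eta,\tau]$ consider
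$$f=\Big(\pm\frac h{\varepsilon_i}-65\big(|x-p|^2+2n(t-\tau+2\eta)\big)\Big)_+^3.$$
By (9), $f$ vanishes on $\mathcal M^i$ near $\partial B_1(p)$, and $f\le64^2|h|/\varepsilon_i$ on $\mathcal M^i$. Also $(\partial_t-\operatorname{tr}_SD^2)f\le0$ for every hyperplane $S$. Apply (F2) and average over $t\in[\tau-2\eta,\tau-\eta]$ to get
$$\Big(\frac{|h(p)|}{\varepsilon_i}-260n\eta\Big)_+^3\le C(n,\eta)\int_{-2}^{-\eta}\!\!\int_{B_2}\frac{|h|}{\varepsilon_i}\,d\mu^i_t\,dt.$$
Since $\eta$ is arbitrary, (14) shows that the left side of (10) is $o(\varepsilon_i)$. This is a contradiction. ∎

## 7. Proofs of Theorem A and Corollary B

We return to the original coordinates.

*Proof of Theorem A.* Clearly (b) implies (a). By (F4), cyclic flows satisfy (a).

Assume (a), and suppose $h>0$ somewhere on $\mathcal B$. Let $X_0$ be the extremal point of §3. It lies outside $\Pi$, so it is not a triple junction point. By Propositions 5 and 6, its tangent flows are nonvertical hyperplanes of multiplicity one. By unit-regularity, $X_0$ is a regular point with nonvertical tangent plane. By Proposition 4, it is not the midpoint of a vertical chord. This contradicts $X_0\in\mathcal B$.

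Applying the same argument to the reflected flow, we conclude that $h=0$ on $\mathcal B$. So outside $\Pi$ the flow is regular with nonvertical tangent planes. Moreover, any two distinct points of $M_t$ on a vertical line are mirror images. It remains only to prove symmetry. Let
$$Z=\{(x,t)\in\mathcal M:\ h(x)>0,\ (\sigma_0x,t)\notin\mathcal M\}.$$
This set is open in $\mathcal M$ and has no points with $t=0$.

It is also closed in $\{h>0\}$. Indeed, suppose $(x,t)$ and $(\sigma_0x,t)$ both lie in $\mathcal M$, with $h(x)>0$. Near these points, $\mathcal M$ consists of two graphs over a common spacetime neighbourhood of $(x',t)$. These graphs must be mirror images, so a neighbourhood of $(x,t)$ misses $Z$.

By Lemma 1, $Z$ is empty. The same holds in $\{h<0\}$. Since the multiplicity outside $\Pi$ is one, each $\mu_t$ is symmetric. ∎

*Proof of Corollary B.* Let $e\in\mathbb R^k$ be any unit vector and write $y=he+y^\perp$. Then (H1) holds with $u=(f(z)^2-|y^\perp|^2)_+^{1/2}$, so Theorem A applies to the hyperplane $e^\perp$. These reflections generate $O(k)$, and each point with $y\ne0$ lies outside one of these hyperplanes.

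For (1), take $k=n$ and $f(z)=a z_++b z_-$ with $a,b>0$. For (2), apply the result to each of the two factors. ∎

## 8. Proof of Theorem C

*Step 1: structure of $\Sigma$.* Let $\Pi_1=\{x_1=0\}$. The flow $\sqrt t\,\Sigma$ is unit-regular, and Theorem A applies with $\Pi_1$ in the role of $\Pi$. So $\Sigma$ is symmetric across $\Pi_1$, and $\Sigma\cap\{x_1>0\}$ is the graph of a function $v$ over an open set $D\subset\Pi_1\setminus\Sigma$. Extend $v$ continuously by zero. Let $W=\{x_1>v\}$, and let $\Gamma$ be the closure of $\Sigma\cap\{x_1>0\}$.

By symmetry, at a regular point in $\Pi_1$ the hypersurface $\Sigma$ is either orthogonal to $\Pi_1$ or locally contained in it. At a triple junction, one sheet lies in $\Pi_1$ and the other two make the angle $60^\circ$ with it. Thus $\Gamma$ is a smooth hypersurface with boundary $\partial\Gamma=\partial D$, and locally $D$ lies on one side of $\partial\Gamma$.

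The set $\Sigma\cap\Pi_1\setminus\partial\Gamma$ is open and closed in $\Pi_1\setminus\partial\Gamma$. So each component of $\Pi_1\setminus\overline D$ is either contained in $\Sigma$ or disjoint from it. The contact angle of $\Gamma$ is therefore **constant on the whole boundary of each such component**. It is $60^\circ$ in the first case and $90^\circ$ in the second.

*Step 2: moving planes.* Take again $e=e_{n+1}$, which is parallel to $\Pi_1$. Let $B$ be the closed set consisting of the midpoints of vertical chords of $\Gamma$ and the points of $\Gamma$ where $e$ is tangent. Suppose $h>0$ somewhere on $B$.

The set $\bigcup_{t>0}\sqrt t\,B\times\{t\}$ is contained in the bad set $\mathcal B$ of $\sqrt t\,\Sigma$. For large $R$, it agrees with $\mathcal B$ in $\{|x'|\ge R,\ x_1\ge0,\ 0<t\le1\}$. Also $\mathcal B$ is symmetric across $\Pi_1$. Lemma 2 did not use (a), so it shows that for small $\delta$ the function $h-\delta t$ attains a positive maximum on the part of this set with $t\le1$. By scaling, $h$ attains a maximum $s>0$ on $B$.

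Let $x\in\Gamma$ with $h(x)>s$. The vertical line through $x$ crosses $\Gamma$ transversally at $x$, and meets it at no other point of height greater than $2s-h(x)$. Both ends of the line lie outside $\overline W$. Hence $\sigma_sx\in\overline W$ and $\nu(x)\cdot e>0$, where $\nu$ is the normal of $\Gamma$ pointing out of $W$.

So the reflection $\tilde\Gamma=\sigma_s\Gamma$, with reflected normal $\tilde\nu$, lies in $\overline W$ where $h<s$. There it satisfies
$$(H-x/2)\cdot\tilde\nu=-s\,e\cdot\tilde\nu>0.\tag{15}$$

Take a point of $B$ of height $s$. If it is the midpoint of a chord, let $p$ be the lower endpoint. Otherwise let $p$ be the point itself. We claim that $\nu(p)=\tilde\nu(p)$.

* At a point where $e$ is tangent, this is clear.
* For a chord outside $\Pi_1$, it holds because $\tilde\Gamma$ touches $\Gamma$ from one side and the open chord lies in $W$.
* For a chord in $\Pi_1$, the same reasoning shows that $\partial\Gamma$ and $\partial\tilde\Gamma$ have the same oriented tangent plane at $p$. The open chord lies in a single component of $\Pi_1\setminus\overline D$, so the contact angles agree by Step 1.

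Near $p$, write $\Gamma$ and $\tilde\Gamma$ as graphs of functions $f$ and $\tilde f$. If $p\notin\Pi_1$, use $\nu(p)$ as the graph direction. If $p\in\Pi_1$, use the normal to $\partial\Gamma$ in $\Pi_1$ that points into $D$; both functions are then defined on the same half-ball $\{x_1\ge0\}$.

Let $w=f-\tilde f$. On the side $h<s$ we have $w\ge0$, and (15) gives
$$\bar a^{ij}w_{ij}+b\cdot Dw-\tfrac12w<0.$$
Here $b$ is bounded, $\bar a=\frac12\big(a(Df)+a(D\tilde f)\big)$, and $a^{ij}(\xi)=\delta_{ij}-\xi_i\xi_j/(1+|\xi|^2)$.

So $w>0$ in the interior of this region, while $w$ and $Dw$ vanish at $p$. This is impossible if $p$ is an interior point. By the Hopf lemma, it is also impossible at a smooth boundary point. The only remaining case is the corner case, where $p\in\Pi_1$ and $h(p)=s$.

*Step 3: the corner.* Use coordinates $(x_1,h,z)$ on the domain, so that $\tilde f(x_1,h,z)=f(x_1,2s-h,z)$. Since $w$ is odd in $h-s$, the only possibly nonzero second derivatives of $w$ at $p$ are $2D_zf_h$ and $2f_{x_1h}$.

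The former vanishes because $f_h\le0$ on $\{h=s\}$ and $f_h(p)=0$. For the latter, the constant contact angle gives
$$f_{x_1}=\gamma\sqrt{1+f_h^2+|D_zf|^2}\quad\text{on }\{x_1=0\}$$
for a constant $\gamma$. Differentiating in $h$ and using $f_h(p)=0$ and $D_zf(p)=0$, we get $f_{x_1h}(p)=0$. Thus $w$ vanishes to second order at $p$.

By symmetry, $\bar a^{x_1h}=0$ on $\{h=s\}$. Serrin's corner lemma ([Se]; see [GNN, Lemma S]) says that a positive $C^2$ supersolution in a quarter-ball cannot vanish to second order at a point of the edge, if the leading coefficients are $C^2$ and this mixed coefficient vanishes along the edge. This is a contradiction.

*Step 4: conclusion.* Hence $h\le0$ on $B$, and in the same way $h\ge0$ on $B$. At any $x\in\Gamma$ with $h(x)\ne0$, the vertical line crosses $\Gamma$ transversally. Its ends lie outside $\overline W$, so it meets $\Gamma$ again, necessarily at $\sigma_0x$.

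The same argument applies to every unit vector $e\in\Pi_1$. So $\Gamma$ is $O(n)$-invariant. Then $\partial\Gamma$ is a union of concentric spheres, and every component of $\Pi_1\setminus\partial\Gamma$ is invariant. By Step 1, $\Sigma$ is $O(n)$-invariant. ∎
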